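\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[english]{babel}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}

\begin{document}

\title{Hyperdeterminants of arbitrary format as discrete systems:
the complete list of consistent cases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We study the difference equations defined by Cayley's
hyperdeterminants of arbitrary dimension and format. Tsarev and Wolf
proved that the $2\times2\times2$ equation is $4d$-consistent, and
found numerically that the $2\times2\times2\times2$ equation is not
$5d$-consistent. We prove that the $2\times2$ determinant and the
$2\times2\times2$ hyperdeterminant are the only consistent cases.

For every other $n$-dimensional format the initial data of regular
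solutions are subject to exactly $n$ compatibility conditions, one for
each superfluous equation. The proofs use no computer calculations.
\end{abstract}

\section{Introduction}\label{sec:intro}

Multidimensional consistency is one of the standard criteria of
integrability for lattice equations \cite{BS,ABS}. An equation for a
field $f$ on ${\mathbb Z}^n$ is consistent if it can be imposed on all
$n$-dimensional faces of an $(n+1)$-dimensional cell without
restricting the initial data. The value at the last vertex of the cell
is computed from $n+1$ different faces. One therefore expects $n$
compatibility conditions, and consistency means that they all hold
identically.

Hyperdeterminants \cite{Cayley,GKZ} give an infinite family of
candidates. The first two members of this family are
\begin{equation}\label{H2}
f_{00}f_{11}-f_{01}f_{10}=0
\end{equation}
and
\begin{equation}\label{H3}
\begin{array}{l}
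(f_{000}f_{111}-f_{001}f_{110}-f_{010}f_{101}+f_{011}f_{100})^2\\[0.3em]
\qquad{}-4(f_{000}f_{011}-f_{001}f_{010})(f_{100}f_{111}-f_{101}f_{110})=0 .
\end{array}
\end{equation}
Up to signs, (\ref{H3}) is the Kashaev, or discrete CKP, equation
\cite{Kash,Schief}. Tsarev and Wolf \cite{TW} deduced its
$4d$-consistency from the relations of Holtz and Sturmfels \cite{HoSt}
among the principal minors of a symmetric matrix. This connection was
developed further in \cite{Oed,KP,BSch,Leaf}.

Much less is known about the other members. The hypothesis that
hyperdeterminants of any size are consistent was formulated in
\cite{TW}, and rejected there for the format $2\times2\times2\times2$
by a high precision numerical computation. That hyperdeterminant
already has $2\,894\,276$ terms. Mokhov \cite{Mokhov} noted that
ordinary determinants of order greater than two are not consistent in
the usual sense, and proved that they satisfy a modified condition
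involving bent squares. To our knowledge, no other format has been
decided in the literature. This includes three-dimensional equations
such as $2\times2\times3$ and $3\times3\times3$.

Here we decide all formats. We impose the hyperdeterminant on every
coordinate slice of an $(n+1)$-dimensional box, whose sides need not be
equal. We call the box consistent if generic initial data admit at
least one solution, whatever branches are chosen. The first result
(Theorem~\ref{th:list}) is the following.

\medskip

\textit{The only consistent boxes are $2\times2\times2$ and
$2\times2\times2\times2$. Thus (\ref{H2}) and (\ref{H3}) are the only
consistent hyperdeterminantal equations.}

\medskip

The second result (Theorem~\ref{th:count}) measures the failure. It
concerns regular solutions, defined in Section~\ref{sec:def}. These
include all solutions in which the values found from the initial slices
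are simple roots of their equations.

\medskip

\textit{For every other box the equations on the slices are
independent: the variety of regular solutions has codimension equal to
the number of slices. The initial data of these solutions form a set of
codimension exactly $n$.}

\medskip

We never expand a hyperdeterminant. In Section~\ref{sec:red} we show
that the equations can be dependent only at multilinear forms whose
singular locus has positive dimension. In Sections~\ref{sec:long}
and~\ref{sec:short} we prove that there are too few such forms, and in
Section~\ref{sec:final} we draw the conclusions. Counting the forms
which are singular along a subvariety is a well-known method for
hypersurfaces in a projective space, see for example
\cite{Slavov,Pukh}. The singular locus of the hyperdeterminant itself
was described by Weyman and Zelevinsky \cite{WZ}.

\section{Hyperdeterminants and the consistency problem for an arbitrary
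format}\label{sec:def}

We work over $\bbC$. An array of format
$(l_1+1)\times\cdots\times(l_n+1)$, with $n\ge2$ and all $l_j\ge1$, is
identified with a multilinear form $G$. The form is \emph{degenerate}
if it is singular at some point of
$\bbP^{l_1}\times\cdots\times\bbP^{l_n}$, that is, if it vanishes there
together with its differential. We need two standard facts
\cite[Chapters 1 and 14]{GKZ}.

\smallskip

\textbf{1) Existence.} The degenerate forms make up an irreducible
variety $\nabla$, and
\begin{equation}\label{defect}
\codim\nabla=\max\Big(1,\ 2\max_j l_j-\sum_j l_j+1\Big).
\end{equation}
If this number is 1, the irreducible equation $H$ of $\nabla$ is the
\emph{hyperdeterminant}. It has degree at least 2 and involves every
entry of the array.

\smallskip

\textbf{2) Nodal forms.} We call $G$ \emph{nodal} if $H(G)=0$ and
$dH(G)\ne0$. A nodal form has exactly one singular point $p$. The
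differential $dH(G)$ is proportional to evaluation at $p$, and the
Hessian of $G$ at $p$, in affine coordinates, is nondegenerate. Indeed,
the pairs $(G,p)$ with $G$ singular at $p$ form a smooth irreducible
variety. The description of $dH(G)$ holds for general pairs by
biduality, and hence for all nodal ones. So the projection
$(G,p)\mapsto G$ is an isomorphism over the nodal forms, and the kernel
of its differential is the kernel of the Hessian.

\smallskip

Now let $N=n+1\ge3$, and consider a field on the box
$$
\{0,\ldots,k_1\}\times\cdots\times\{0,\ldots,k_N\},\qquad k_j\ge1,
\qquad D=k_1+\cdots+k_N .
$$
Fixing the $i$-th index at the value $a$ gives the \emph{coordinate
slice} $(i,a)$. There are $D+N$ such slices. By (\ref{defect}) they all
have hyperdeterminants if and only if
\begin{equation}\label{adm}
2k_i+k_j\le D\qquad\mbox{for all }i\ne j .
\end{equation}
We always assume (\ref{adm}). A \emph{solution} is a field for which
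the hyperdeterminants of all coordinate slices vanish.

On each slice we solve the equation for the value at its last vertex,
where all the free indices are maximal. The $D$ \emph{initial} slices,
those with $a<k_i$, determine $D$ different intermediate values. Each
of the $N$ \emph{final} slices, those with $a=k_i$, determines
$f_{k_1\ldots k_N}$. The values at all vertices other than these $D+1$
are the \emph{initial data}. The box is \emph{consistent} if generic
initial data extend to at least one solution. For $k_1=\cdots=k_N=1$
this is the setting of \cite{TW}, and for $N=3$ it is the unmodified
setting of \cite{Mokhov}.

A solution is \emph{regular} if in each direction at least one
coordinate slice is nodal. Since $H$ is irreducible, its discriminant
with respect to any entry is not identically zero. So for generic
initial data the equations on the initial slices have only simple
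roots, and \emph{every solution with generic initial data is regular}.

We regard the field as a multilinear form $F$ on
$V_1\times\cdots\times V_N$, where $V_j=\bbC^{k_j+1}$. Put
$P_j=\bbP(V_j)$ and $X=P_1\times\cdots\times P_N$, and let
$X_J=\prod_{j\in J}P_j$ for a set $J$ of directions. Substituting
$w\in V_i$ into $F$ gives the \emph{slice} $F(w)$ in direction $i$.
Coordinate slices correspond to basis vectors. A direction $j$ is
\emph{short} if $k_j=1$ and \emph{long} otherwise.

We shall also use the classical inequality of Hopf. If $A$ and $A'$ are
nonzero finite-dimensional spaces of rational functions on an
irreducible complex variety, then the span of their products satisfies
\begin{equation}\label{hopf}
\dim AA'\ge\dim A+\dim A'-1 .
\end{equation}

\section{Forms with a whole family of degenerate slices}\label{sec:red}

From now on the box is neither $2\times2\times2$ nor
$2\times2\times2\times2$. For $N=3$ condition (\ref{adm}) means
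$k_1=k_2=k_3$. So if there is a short direction, then $N\ge4$ and
$D\ge5$.

For a set $S$ of directions, let $Z_S$ be the set of forms $F$ with the
following properties. For $i\in S$ all slices in direction $i$ are
degenerate, and at least one of them is nodal. For $i\notin S$ some
slice in direction $i$ is nondegenerate. The sets $Z_S$ are locally
closed and invariant under changes of bases, and every regular solution
belongs to one of them. Our main task is to prove the estimate
\begin{equation}\label{main}
\codim Z_S\ \ge\ \sum_{i\in S}(k_i+1).
\end{equation}

To see its use, consider the pairs which consist of a form $F\in Z_S$
and bases of $V_1,\ldots,V_N$ in which $F$ is a solution. If $F$ is
fixed, every basis vector in a direction $i\notin S$ is confined to a
hypersurface. If the bases are fixed, we get a copy of the set of
solutions in $Z_S$. Comparing the two dimension counts gives
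\begin{equation}\label{reduction}
\codim\{\mbox{solutions in }Z_S\}\ \ge\
\codim Z_S+\sum_{i\notin S}(k_i+1).
\end{equation}
By (\ref{main}) the right-hand side is at least $D+N$, the number of
equations.

The estimate is trivial for $S=\emptyset$. We fix $S\ne\emptyset$, an
irreducible component $Z$ of $Z_S$, and a general form $F\in Z$. Three
tools will be used.

\smallskip

\textbf{1) Varieties of singular points.} For $i\in S$ a general slice
$F(w)$ is nodal. Let $p(w)$ be its singular point, and let
$\Sigma_i\subset X$ be the closure of the graph of $w\mapsto p(w)$.
This is an irreducible variety which projects birationally onto $P_i$.
Differentiating $F(w,p(w))=0$ with respect to $w$ shows that $F$ itself
is singular along $\Sigma_i$.

We say that $\Sigma_i$ \emph{moves} in direction $j$ if its projection
to $P_j$ is not constant. Suppose that it moves in a short direction
$j$. Then it meets every slice in that direction, so all these slices
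are degenerate and $j\in S$. A general one has only one singular point.
Therefore
\begin{equation}\label{short}
\Sigma_i\mbox{ moves in a short direction }j\quad\Longrightarrow\quad
j\in S,\ \ \Sigma_j=\Sigma_i,\ \ k_i=1 .
\end{equation}

\smallskip

\textbf{2) Tangent vectors.} Let $\delta F$ be tangent to $Z$ at $F$.
Differentiating $H(F(w))=0$ along $Z$ gives
\begin{equation}\label{first}
\delta F|_{\Sigma_j}=0\qquad\mbox{for all }j\in S .
\end{equation}
Now fix $i\in S$, and let $\nu(w)$ be the velocity of $p(w)$ which
corresponds to $\delta F$. Differentiating the equations of the
singular point gives
$$
\mathrm{Hess}\,F(w)\cdot\nu(w)+d\big(\delta F(w)\big)=0
\qquad\mbox{at }p(w).
$$
Let $J$ be a set of directions containing $i$. In the tangent space of
the slice at $p(w)$, let $K_w$ be the orthogonal complement, with
respect to the Hessian, of the directions outside $J$. It has dimension
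$\sum_{j\in J\setminus\{i\}}k_j$. If $\delta F$ leaves the projection
of $\Sigma_i$ to $X_J$ unchanged to first order, then $\nu(w)$ has
components only outside $J$. In that case
\begin{equation}\label{second}
d\big(\delta F(w)\big)\big|_{K_w}=0\qquad\mbox{for general }w .
\end{equation}

\smallskip

\textbf{3) Test forms.} Suppose that the projection of $\Sigma_i$ to
$X_J$ is determined by $\rho$ parameters which depend rationally on
$F\in Z$. Then (\ref{second}) holds on a subspace of codimension at
most $\rho$ in the tangent space of $Z$. Let $L$ be a linear space of
``test forms'' in which only zero satisfies both (\ref{first}) and
(\ref{second}). It follows that
\begin{equation}\label{test}
\codim Z\ge\dim L-\rho .
\end{equation}

\section{The estimate in the presence of a long
direction}\label{sec:long}

Suppose that $S$ contains a long direction. Choose $i\in S$ with the
largest value $k=k_i\ge2$. Divide the other directions into the set $M$
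in which $\Sigma_i$ moves and the set $O$ in which it is constant. By
(\ref{short}) all short directions lie in $O$. We take $J=O\cup\{i\}$,
so that
$$
\rho=\dim K_w=m,\qquad\mbox{where }m=\sum_{j\in O}k_j .
$$

Let $w_0,\ldots,w_k$ be linear coordinates on $V_i$. For $j\ne i$ let
$x_{j,0},\ldots,x_{j,k_j}$ be linear coordinates on $V_j$, and put
$y_{j,a}=x_{j,a}/x_{j,0}$. After reordering the coordinates, there are
numbers $c_j$ with $\sum c_j=m$ such that the differentials $dy_{j,a}$,
$1\le a\le c_j$, form a basis of $K_w^*$ for general $w$. We call these
$y_{j,a}$ \emph{pivots}. This property is open, so we may keep the
$c_j$ and take all the coordinates general.

Omitting the common factor $\prod_{j\ne i}x_{j,0}$, we use the test
forms
\begin{equation}\label{Llong}
\ell_0(w)+\sum_{y\ \mathrm{pivot}}\ell_y(w)\,y
+\sum_{j\in S\setminus\{i\}}\ \sum_{a>c_j}\alpha_{j,a}\,w_0\,y_{j,a}
+\sum_{j\in M,\ c_j=0}\beta_j\,w_1\,y_{j,1},
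\end{equation}
where $\ell_0$ and the $\ell_y$ are arbitrary linear forms. Suppose
that such a form satisfies (\ref{first}) and (\ref{second}). We show in
three steps that all its coefficients vanish. Each point used below is
determined by some of the coordinates. The other coordinates are
general and so do not vanish at it.

\smallskip

1) For $j\in M$ put $\Gamma_j=\Sigma_i\cap\{x_{j,0}=0\}$. This divisor
is nonempty. Since $x_{j,0}$ is general, it meets the open set on which
$\Sigma_i\to P_i$ is injective. Its image in $P_i$ thus has dimension
$k-1\ge1$, and $\Sigma_i$ has a point with $w_0=x_{j,0}=0$. If $c_j=0$,
only the term with $\beta_j$ survives at this point. Hence $\beta_j=0$.

\smallskip

2) For $j\in S\setminus\{i\}$ and $a>c_j$, take a point of $\Sigma_j$
at which $x_{j,a}$ is the only nonzero coordinate in direction $j$.
Only the term with $\alpha_{j,a}$ survives there. Hence
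$\alpha_{j,a}=0$.

\smallskip

3) Now (\ref{second}) says that $\sum\ell_y(w)\,dy$ vanishes on $K_w$.
So all $\ell_y=0$, and then (\ref{first}) gives $\ell_0=0$.

\smallskip

The space $L$ of the forms (\ref{Llong}) has dimension
$$
(k+1)(m+1)+\sum_{j\in S\setminus\{i\}}(k_j-c_j)+\#\{j\in M:\ c_j=0\}.
$$
By (\ref{test}) it suffices to have
$\Delta=\dim L-m-\sum_{j\in S}(k_j+1)\ge0$. The number $\Delta$ is the
sum of the following contributions of the directions $j\ne i$:
$$
\begin{array}{c|ccc}
 & c_j>0 & c_j=0,\ j\in M & c_j=0,\ j\in O\\ \hline
j\in S & c_j(k-1)-1 & 0 & -1\\
j\notin S & c_jk & 1 & 0
\end{array}
$$
Put $c=\sum_{j\in M}c_j=\sum_{j\in O}(k_j-c_j)$, and let $r\le c$ be
the number of directions of $M$ which contain pivots. There are at most
$c$ negative contributions, so $\Delta\ge(k-2)c-r$. This proves
(\ref{main}) if $k\ge3$ or $r=0$. It remains to treat $k=2$ and
$r\ge1$, where we need at most $r$ more test forms.

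\smallskip

a) \emph{The pivots lie in at least two directions.} Choose a pivot
$z$, in a direction of $O$ if possible. Add to (\ref{Llong}) the terms
$z\sum_j\lambda_j(w)\,y_{j,1}$. Here each $\lambda_j$ is a combination
of $w_0$ and $w_1$, and $j$ runs over the directions of $M$ which
contain pivots, except the direction of $z$. We gain $2r$ coefficients,
or $2r-2$ with $r\ge2$, so at least $r$.

The new terms contain only pivots and do not affect steps 1) and 2). In
step 3) the coefficient of $dz$ gives
$\ell_z+\sum_j\lambda_jy_{j,1}=0$ on $\Sigma_i$. Clearing denominators
and restricting to $\Gamma_j$, we find that $\lambda_j$ vanishes on a
curve in $P_i$. As $w_0,w_1$ are general, $\lambda_j=0$. Step 3) then
ends as before, and (\ref{main}) holds.

\smallskip

b) \emph{All pivots lie in one direction $j\in M$.} Then $c=m=c_j$ and
$\Delta\ge-1$. The table shows that $\Delta=-1$ only if $S$ contains
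all directions and $O$ consists of $m$ short ones. In that case every
long direction has $k_l=2$, and $\Sigma_i$ moves in all of them.

Suppose that (\ref{main}) fails for $Z$. Then this description holds
with any long direction in the role of $i$. If there is a third long
direction $j'$, then $\Sigma_j$ moves in it. As in step 1), $\Sigma_j$
has a point with $x_{j,0}=x_{j',0}=0$. Add the term
$\gamma\,w_0\,y_{j,1}\,y_{j',1}$ to (\ref{Llong}). It is the only term
which survives at this point, so $\gamma=0$. This supplies the missing
test form, a contradiction.

Hence there are exactly two long directions. We have $m\le k_j=2$,
while (\ref{adm}) gives $m\ge2$. One box is left.

\smallskip

c) \emph{The box is $3\times3\times2\times2$ and $S=\{1,2,3,4\}$.} We
need $\codim Z\ge10$. The variety $\Sigma_1$ lies over a point of
$P_3\times P_4$, which we take as the origin of affine coordinates
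$x_3,x_4$. The derivatives of $F$ in direction 2 vanish on $\Sigma_1$,
so $F=0$ for $x_3=x_4=0$. Thus
$$
F=x_3A+x_4B+x_3x_4C
$$
with bilinear forms $A,B,C$ on $V_1\times V_2$. This amounts to 9
conditions depending on 2 parameters. It remains to show that the
triples $(A,B,C)$ which occur have codimension at least 3. Let $(u,v)$
be the projection to $P_1\times P_2$ of a variable point of the curve
$\Sigma_3$.

Suppose that $x_4=0$ on $\Sigma_3$. Then $A(u,\cdot)=0$,
$A(\cdot,v)=0$ and $(B+x_3C)(u,v)=0$. The forms $A$ of rank at most 1
have codimension 4. If $A$ has rank 2, then $u,v$ are constant and
determined by $A$. We get the three independent conditions
$\det A=B(u,v)=C(u,v)=0$.

Otherwise the homogenized monomials $x_3$, $x_4$, $x_3x_4$ span a space
of dimension at least 2 on $\Sigma_3$. If $(u,v)$ is not constant, then
by (\ref{hopf}) condition (\ref{first}) imposes at least three
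conditions on $(\delta A,\delta B,\delta C)$. If $(u,v)$ is constant,
then two combinations of $A,B,C$ with independent coefficients have $u$
and $v$ in their left and right kernels. These are 10 conditions
depending on $4+2$ parameters.

\smallskip

So (\ref{main}) holds whenever $S$ contains a long direction.

\section{Short directions and rational curves of singular
points}\label{sec:short}

Now let $S$ consist of $s$ short directions. Then $D\ge5$, and we must
show that $\codim Z\ge2s$.

Put two directions $i,j\in S$ in the same \emph{cluster} if
$\Sigma_i=\Sigma_j$. A cluster $B$ of $b$ directions has one curve
$C_B$ of singular points. By (\ref{short}) this curve is constant in
all short directions outside $B$. It projects birationally to each
$P_j$ with $j\in B$. So in suitable affine coordinates its projection
$c_B$ to $X_B$ is given by $x_j=t$ for all $j\in B$. We call such
curves in $X_B$ \emph{diagonals}. They depend on $3b-3$ parameters.

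For a subset $C$ of a product of projective spaces, let
$\langle C\rangle$ be its linear span in the tensor product. Let $W(C)$
be the span of the affine tangent spaces of the product at the points
of $C$. To be singular along $C$ imposes exactly $\dim W(C)$ linear
conditions on a form. Subtracting the number of parameters of $C$ gives
a lower bound for a codimension.

For a diagonal, $\langle c_B\rangle$ is the space of symmetric tensors,
and
\begin{equation}\label{diag}
\dim\langle c_B\rangle=b+1,\qquad\dim W(c_B)=b^2-b+2 .
\end{equation}
Indeed, $\sum_{I\subset B}\varphi_I\prod_{j\in I}x_j$ is singular along
$c_B$ if and only if $\varphi_\emptyset=0$ and
$\sum_{I\ni j,\,|I|=d}\varphi_I=0$ for all $j$ and $d$. For each
$d=1,\ldots,b-1$ these are $b$ independent conditions, since the
indicator vectors of the $d$-element subsets span $\bbC^b$. For $d=b$
there is one condition.

We distinguish five cases.

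\medskip

\textbf{1) Some curve $C=C_B$ moves in a long direction.} Fix $i\in B$
and put $m=s-b$. We use (\ref{test}) with $J=S$ and $\rho=3b-3+m$.
Choose coordinates in which $C$ has $x_j=t$ for $j\in B$ and $x_l=0$
for $l\in S\setminus B$, and which are otherwise general. Denote the
affine coordinates in the directions outside $S$ by $y$.

Conditions (\ref{first}) and (\ref{second}) imply that $d\,\delta F$
vanishes on the sum of $K_t$ and the tangent line of $C$. This sum meets
the hyperplane $\sum_{j\in B}dx_j=0$ in a space $K'_t$ of dimension
$s-1$. The differentials of the functions
$$
x_j-x_i\ \ (j\in B\setminus\{i\}),\qquad
x_l\ \ (l\in S\setminus B),\qquad y
$$
form a basis of the dual of this hyperplane. Choose as pivots $s-1$ of
these functions whose differentials are independent on $K'_t$ for
general $t$. The test forms are
$$
\varphi_0+\sum_{z\ \mathrm{pivot}}\varphi_z\,z
+\sum_{x_l\ \mathrm{not\ a\ pivot}}\alpha_l\,x_l .
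$$
Each coefficient $\varphi$ runs over a space of forms which restricts
injectively to $C$:
\begin{itemize}
\item $\varphi_0$ and the $\varphi_y$ are symmetric multi-affine
polynomials in the variables of $B$. This space has dimension $b+1$.
\item For $z=x_l$ we use the variables of $B$ and the $y$. Some $y$ is
not constant on $C$, so (\ref{hopf}) provides a space of dimension
$b+2$.
\item For $z=x_j-x_i$ we use the other $b-2$ variables of $B$ and the
$y$. In the same way we get a space of dimension $b$.
\end{itemize}

Suppose that a test form satisfies (\ref{first}) and (\ref{second}).
Evaluation at a point of $\Sigma_l$ with $x_l=\infty$ gives
$\alpha_l=0$. The pivots other than the $y$ vanish on $C$. Along $C$
the differential of a symmetric polynomial is a multiple of
$\sum_{j\in B}dx_j$. So on $K'_t$ the differential of the test form
equals $\sum\varphi_z\,dz$. Hence all $\varphi_z=0$, and then
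$\varphi_0=0$.

If no $y$ is a pivot, then $\dim L=(b+1)+(b-1)b+m(b+2)$. Replacing a
pivot $x_j-x_i$ by a $y$ increases this number by 1. Replacing a pivot
$x_l$ by a $y$ does not change it. Therefore
$$
\codim Z\ \ge\ b^2+1+m(b+2)-(3b-3+m)\ =\ 2s+(b-1)(s-4).
$$
This suffices if $b=1$ or $s\ge4$.

Let $2\le b\le s\le3$, and let $d\ge1$ be the total degree of $C$ in
the long directions. We claim that
$\dim\langle C\rangle\ge b+1+\min(d,2)$. If $C$ moves in two long
directions, this follows from (\ref{hopf}). If it moves in one, a
general coordinate $y$ there is a rational function of $t$ of degree
$d$. The polynomials of degree at most $b$ and their products with $y$
then span a space of dimension $b+1+\min(d,b+1)$, which proves the
claim.

Use (\ref{first}) alone, with the test forms
$\varphi+\sum_{l\in S\setminus B}\alpha_lx_l$, where $\varphi$ depends
on the variables of $B$ and the $y$. As above, this gives
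$$
\codim Z\ge\dim\langle C\rangle+m\ge s+1+\min(d,2),
$$
which suffices unless $s=3$ and $d=1$.

In that last case $C$ is a diagonal in the product of $X_B$ and a line
in some $P_j$, $k_j\ge2$, and is constant elsewhere. Singularity along
$C$ imposes $b^2+b+2$ conditions inside this product. It imposes $b+1$
more for each of the $k_j-1$ coordinates normal to the line, and $b+2$
more for each of the $D-b-k_j\ge3-b$ remaining coordinates. The curve
depends on $3b+2(k_j-1)+(D-b-k_j)$ parameters. Hence
$$
\codim Z\ge b^2-2b+2+(k_j-1)(b-1)+(D-b-k_j)(b+1),
$$
and this is at least 6 for both $b=2$ and $b=3$.

\medskip

In the remaining cases every curve $C_B$ is constant outside $B$.

\medskip

\textbf{2) One curve is enough.} By (\ref{diag}),
$\dim W(C_B)=b^2-b+2+(D-b)(b+1)$. The curve depends on $3b-3+(D-b)$
parameters, so
\begin{equation}\label{one}
\codim Z\ge b(D-4)+5 .
\end{equation}
If $b=s$, this is at least $2s$, because $D\ge5$ and $s\le D$. If the
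box has a long direction, then $s\le D-2$, and (\ref{one}) suffices as
soon as $b\ge2$.

So we may assume that there are at least two clusters, and that either
the box has a long direction and all the curves are lines, or the box
is the cube $2\times\cdots\times2$ with $N=D\ge5$.

\medskip

\textbf{3) Two curves take different constant values in some
direction $l$.} Let these be $C_B$ and $C_{B'}$, with
$l\notin B\cup B'$ and $b'=|B'|$. Let $C$ and $C'$ be their projections
forgetting direction $l$. Take the two values as the first two basis
vectors of $V_l$, and let $F_0,\ldots,F_{k_l}$ be the corresponding
slices.

Then $F_0$ is singular along $C$ and vanishes on $C'$, while $F_1$ is
singular along $C'$ and vanishes on $C$. Each of the other $k_l-1$
slices vanishes on both curves, which imposes at least three conditions
on it. The two values depend on $2k_l$ parameters. Applying the count
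(\ref{one}) to $F_0$ and to $F_1$, we obtain
\begin{equation}\label{two}
\codim Z\ge(b+b')(D-k_l-4)+10+3(k_l-1)-2k_l .
\end{equation}
If the box has a long direction, this bound equals $2D-k_l-1$. It is at
least $2s$, since $s\le D-\max(k_l,2)$.

For the cube the bound (\ref{two}) is at least $2N-2$, and we need to
gain 2. We have not yet used that $F_0$ vanishes on $C'$ and $F_1$ on
$C$. These give two more conditions unless, say,
$\langle C'\rangle\subset W(C)$. Write $C=c_B\times\{q\}$, so that
$$
W(C)=W(c_B)\otimes q+\langle c_B\rangle\otimes W(q).
$$
A general point of $C'$ is $a\otimes q'$, where $a\in X_B$ is constant
and $q'$ differs from $q$ in every direction of $B'$. If it lies in
$W(C)$, then $q'\in W(q)$ and $a\in\langle c_B\rangle$. A decomposable
tensor in $W(q)$ differs from $q$ in at most one factor, and a
decomposable symmetric tensor lies on $c_B$. So $C'$ is a line which
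meets $C$. For given $C$ it depends on one parameter, whereas
(\ref{two}) allowed it $N-2$. We gain $N-3\ge2$.

\medskip

\textbf{4) The constant values agree in every direction.} Then there is
a point $o\in X$ such that each $C_B$ coincides with $o$ outside $B$.
Take $r$ of the clusters, containing $\sigma$ directions in all. Their
curves depend on at most $D+3\sigma-3r$ parameters.

Choose coordinates in which the $c_B$ are given by $x_j=t$ and $o$ is
finite. Scaling all variables of a cluster by a factor tending to zero
preserves $c_B$ and moves the corresponding coordinates of $o$ to zero.
The dimension of $W$ can only drop in the limit. So it is enough to
count the conditions when $o$ is the origin. They then split according
to the variables which occur in a monomial of $F$:
\begin{itemize}
\item There is one condition on the constant term.
\item There are $b^2-b+1$ conditions on the nonconstant monomials in
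the variables of one cluster.
\item There are $2bb'-1$ conditions on the monomials involving two
clusters. The derivatives along $B'$ vanish on $C_B$, which gives $bb'$
conditions, and likewise with $B$ and $B'$ exchanged. The two systems
share only the sum of the coefficients of all $x_jx_l$ with $j\in B$
and $l\in B'$.
\item There are $1+\sigma$ conditions for each of the other $D-\sigma$
coordinates.
\end{itemize}
The total is $1+D+\sigma(D-2)+r-\binom r2$. Subtracting the parameters,
we get
$$
\codim Z\ge\sigma(D-5)+8\quad(r=2),\qquad
\codim Z\ge\sigma(D-5)+10\quad(r=3).
$$
If the box has a long direction, two lines give $2D-2\ge2s$. For the
cube, three clusters give at least $3N-5\ge2N$. If the cube has exactly
two clusters, then $\sigma=s$, and $s(N-5)+8\ge2s$ unless $N=s=5$.

\medskip

\textbf{5) Two clusters fill the five-dimensional cube.} Suppose that
one cluster is $\{1,2,3\}$, with its curve in $x_4=x_5=0$. By
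(\ref{diag}) a trilinear form singular along a diagonal is zero. So a
general slice in direction 1 is $x_4G_1+x_5G_2+x_4x_5G_3$, where the
$G_a$ are bilinear forms in directions 2 and 3. Every common zero of
$G_1$ and $G_2$ gives a singular point of this slice. The Hessian there
is nondegenerate only if the curves $G_1=0$ and $G_2=0$ meet
transversally. Their intersection number is 2, so the slice cannot be
nodal. This case does not occur.

Hence one cluster is, say, $\{1,2,3,4\}$. The forms singular along a
curve of this type make up an irreducible set, of codimension at least
9 by (\ref{one}). If $\codim Z<10$, then $Z$ is dense in the closure of
this set. All these forms would then have only degenerate slices in
direction 5.

But the set contains $x_5G$ for every form $G$ which vanishes on the
diagonal of $(\bbP^1)^4$, and a general such $G$ is nondegenerate. Off
the diagonal this follows from Bertini's theorem. To be singular at a
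given point of the diagonal imposes three further conditions on $G$,
and that point has only one parameter. Therefore $\codim Z\ge10$.

\medskip

Together with Section~\ref{sec:long}, these cases establish the
estimate.

\begin{theorem}\label{th:estimate}
Let a box satisfy (\ref{adm}) and differ from $2\times2\times2$ and
$2\times2\times2\times2$. Then $\codim Z_S\ge\sum_{i\in S}(k_i+1)$ for
every set $S$ of directions.
\end{theorem}

The exceptional role of (\ref{H3}) is visible in (\ref{one}). For
$b=D=4$ the right-hand side is 5, exactly the number of values to be
computed on the four-dimensional cube. For $b=D=5$ it is already 10,
the number of faces of the five-dimensional cube.

\section{The number of compatibility conditions and the list of
consistent formats}\label{sec:final}

By Theorem~\ref{th:estimate} and (\ref{reduction}), the regular
solutions have codimension at least $D+N$. They form an open subset of
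a variety given by $D+N$ equations, so every component has codimension
exactly $D+N$. Passing to initial data forgets $D+1$ values. Hence the
initial data of regular solutions have codimension at least $N-1$. We
now show that this bound is attained.

Let $F$ be a general multilinear form. Let $E_i\subset P_i$ be the set
of those $w$ for which $F(w)$ is degenerate. By Bertini's theorem $E_i$
is a reduced hypersurface of degree at least 2, irreducible if $i$ is
long. Its general point gives a nodal slice, and if $i$ is short, so
does every point. We can therefore choose bases
$e_{i,0},\ldots,e_{i,k_i}\in E_i$ in which $F$ is a regular solution.

Write $p_j(w)$ for the components of the singular point of $F(w)$. We
want to choose the bases so that
\begin{equation}\label{simple}
p_j(e_{i,a})\notin\langle e_{j,0},\ldots,e_{j,k_j-1}\rangle
\qquad\mbox{for all }a\mbox{ and all }i\ne j .
\end{equation}
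By the description of $dH$, this says that the last value on each slice
is a simple root. Near such a solution the $D+1$ computed values are
functions of the initial data. So the projection to the initial data is
locally injective there, and its image has codimension $N-1$.

If $j$ is long, a general choice satisfies (\ref{simple}), because
$E_j$ is irreducible and spans $P_j$. Let $j$ be short. It is enough to
know that $p_j(w)\notin E_j$ for general $w\in E_i$, which means for
all $w\in E_i$ if $i$ is short. The triples $(F,w,p)$ with $F(w)$
singular at $p$ form an irreducible variety. So it suffices to find one
triple for which the slice $F(p_j)$ is nondegenerate.

Take $F=x_{j,0}G$ and $p_j=(1:0)$, where $G$ is a nondegenerate form in
the other directions. We only need a degenerate slice $G(w)$ in
direction $i$. One exists if the degenerate forms in the directions
other than $i,j$ have codimension at most $k_i$. By (\ref{defect}) this
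holds when $2k_l+2\le D$ for all $l\ne i,j$.

By (\ref{adm}) the only exception is a box with one long direction,
$k_l=k\ge2$, and $k+1$ short ones, among them $i$ and $j$. Then $F$ is
a general system of $k+1$ multilinear equations on $(\bbP^1)^{k+1}$. It
has $(k+1)!\ge2(k+1)$ common zeros $q$. The slice $F(q_i)$ is singular
at a point over $q$, since $k+1$ differentials in $k$ variables are
dependent. This slice is nodal. So $p_j(q_i)=q_j$, and distinct zeros
have distinct $i$-th coordinates. Taking the $2(k+1)$ basis vectors in
the short directions from distinct zeros, we satisfy (\ref{simple}).

We have obtained the exact count.

\begin{theorem}\label{th:count}
Let a box of dimension $N=n+1\ge3$ satisfy (\ref{adm}) and differ from
$2\times2\times2$ and $2\times2\times2\times2$. Then its regular
solutions form a nonempty variety of pure codimension $D+N$, the number
of coordinate slices. The closure of the set of their initial data has
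codimension exactly $n$ in the space of all initial data.
\end{theorem}

For example, the five-dimensional cube studied in \cite{TW} carries 26
initial values, and those which extend to a regular solution form a set
of dimension 22. For the $3\times3\times3$ hyperdeterminant on the box
$3\times3\times3\times3$ the corresponding numbers are 72 and 69.

Every solution with generic initial data is regular, so no box covered
by Theorem~\ref{th:count} is consistent. The box $2\times2\times2$ is
consistent, since generic data extend to a field of the form
$f_{abc}=f_{000}\lambda^a\mu^b\nu^c$. The box $2\times2\times2\times2$
is consistent by \cite[Theorem~2]{TW}: generic data extend to a
multiple of the array of principal minors of a symmetric $4\times4$
matrix. This completes the classification.

\begin{theorem}\label{th:list}
A box of dimension at least 3, all of whose slices have
hyperdeterminants, is consistent if and only if it is $2\times2\times2$
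or $2\times2\times2\times2$. In particular, the $n$-dimensional
$2\times\cdots\times2$ hyperdeterminant is $(n+1)d$-consistent if and
only if $n=2$ or $n=3$. No hyperdeterminant with a side longer than 2
occurs on a consistent box.
\end{theorem}

\end{document}
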